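\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cqfd}{\hspace*{\fill}\rule{3mm}{3mm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{The projective Schwarzian derivative\\ and the midpoint of two connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouarroudj and Ovsienko attached to a pair of projective connections a differential operator from symmetric contravariant 2-tensors to functions. Their main theorem says that this operator, defined in local coordinates, is independent of the coordinates. We prove it by writing the operator as a combination of two covariant derivatives, taken with respect to the midpoint of the two connections. The proof consists of a difference of squares and two contractions. It involves neither changes of coordinates nor curvature. We also give a direct proof that the resulting Schwarzian cocycle is nontrivial.
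\end{abstract}

\section{Introduction}

\noindent{\bf 1.1 The Schwarzian derivative in higher dimensions.}
The classical expression $f'''/f'-\frac32(f''/f')^2$ compares a projective structure on a curve with its pull-back by $f$. Bouarroudj and Ovsienko \cite{bo} found an analogue in dimension $n\geq2$ whose values are differential operators. In each chart, they associate with a projective connection $\Pi$ a first-order operator $T$, which depends on the chart. Their main theorem \cite[Theorem 3.1]{bo} asserts that for two projective connections the difference $\widetilde T-T$ is globally defined. The Schwarzian derivative of a diffeomorphism $f$ is the case $\widetilde\Pi=f^*\Pi$. See \cite{ot} for a general account of the subject.

\medskip
\noindent{\bf 1.2 Earlier proofs.}
The proof in \cite{bo} computes two transformation laws under a change of coordinates: that of a general first-order operator, and that of the zero-order coefficient of $\widetilde T-T$. It then matches the second derivatives of the coordinate change and the derivatives of its Jacobian.

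The work closest to ours is Bouarroudj's \cite[Theorem 4.5 and Remark 4.6]{b2}. There the Schwarzian derivative is written covariantly, using an affine connection that represents $\Pi$. The formula has terms quadratic in the difference of the connections. Two separate computations then check the cocycle identity and the independence of the representative. The second one uses the variations of five tensors, among them the Ricci tensor.

\medskip
\noindent{\bf 1.3 The midpoint connection.}
The quadratic terms disappear if one differentiates with the connection lying halfway between the two given ones. This device is familiar from Chern--Weil theory, where the difference of two curvatures is the exterior covariant derivative of the difference of the connections, taken at their midpoint. We have not seen it applied to the operator of \cite{bo}. It reduces the theorem to one short identity, checked in a single arbitrary chart.

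\medskip
\noindent{\bf 1.4 Plan of the paper.}
Section 2 fixes the notation. The theorem is proved in Section \ref{main}, using only the coordinate formula for a covariant derivative. The rest of the paper contains consequences and is not needed for that proof. Section \ref{cocycle} treats the Schwarzian cocycle, and Section 4 recovers Bouarroudj's formula.

\section{Projective connections}

Let $M$ be a smooth or complex manifold of dimension $n\geq2$. In the complex case all objects are holomorphic. Affine connections are torsion-free, repeated indices are summed, and $\partial_k=\partial/\partial x^k$.

\subsection{Symbols}

In a chart, the Christoffel symbols of an affine connection split as
\begin{equation}
\Gamma^k_{ij}=\Pi^k_{ij}+\delta^k_i\theta_j+\delta^k_j\theta_i,
\qquad
\theta_j=\frac{1}{n+1}\,\Gamma^k_{kj}.
\label{split}
\end{equation}
The part $\Pi^k_{ij}$ depends linearly on $\Gamma^k_{ij}$, is symmetric in $i,j$, and satisfies $\Pi^k_{kj}=0$.

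\medskip
\noindent{\bf Definition.}
Affine connections with the same $\Pi^k_{ij}$ \textit{represent} the same \textit{projective connection} $\Pi$, and the $\Pi^k_{ij}$ are its \textit{symbols}.

\medskip
We only need representatives to exist near each point. This matters in the complex case, where global ones may not exist.

\subsection{Difference and midpoint}

Let $\Gamma$ and $\widetilde\Gamma$ represent $\Pi$ and $\widetilde\Pi$. Then $\widetilde\Gamma-\Gamma$ is a tensor field, hence so is its trace-free part
\[
L^k_{ij}=\widetilde\Pi^k_{ij}-\Pi^k_{ij},
\qquad L^k_{kj}=0.
\]
The average $\frac12(\Gamma+\widetilde\Gamma)$ is an affine connection. We call it the \textit{midpoint connection} and denote its covariant derivative by $\nabla$. By linearity, its projective symbols are
\[
P^k_{ij}=\tfrac12\bigl(\Pi^k_{ij}+\widetilde\Pi^k_{ij}\bigr).
\]

\section{Constructing the Schwarzian derivative}

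Let $\cS^2$ denote the space of symmetric contravariant 2-tensor fields.

\subsection{The difference of two operator symbols}\label{main}

In a chart, the \textit{operator symbol} of $\Pi$ is defined in \cite{bo} by
\begin{equation}
T(a)=\Pi^k_{ij}\,\partial_ka^{ij}
-\frac{2}{n-1}\Bigl(\partial_k\Pi^k_{ij}-\frac{n+1}{2}\,\Pi^k_{il}\Pi^l_{kj}\Bigr)a^{ij},
\qquad a\in\cS^2.
\label{T}
\end{equation}
The first assertion below is Theorem 3.1 of \cite{bo}.

\begin{thm}\label{thm}
Let $T$ and $\widetilde T$ be the operator symbols of arbitrary projective connections $\Pi$ and $\widetilde\Pi$. Then $\cT=\widetilde T-T$ does not depend on the chart, and so is a linear differential operator from $\cS^2$ to functions on $M$. More precisely, for any choice of representatives,
\begin{equation}
(n-1)\,\cT(a)=(n+1)\,L^k_{ij}\nabla_ka^{ij}-2\,\nabla_k\bigl(L^k_{ij}a^{ij}\bigr).
\label{formula}
\end{equation}
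\end{thm}

\noindent\textit{Proof.}
Fix representatives near a point. The right-hand side of (\ref{formula}) is independent of coordinates, so it suffices to check (\ref{formula}) in an arbitrary chart. Put $v^k=L^k_{ij}a^{ij}$.

By the Leibniz rule, (\ref{T}) reads
\[
(n-1)\,T(a)=(n+1)\,\Pi^k_{ij}\bigl(\partial_ka^{ij}+\Pi^i_{kl}a^{lj}\bigr)
-2\,\partial_k\bigl(\Pi^k_{ij}a^{ij}\bigr).
\]
The bilinear form $q(A,B)=A^k_{ij}B^i_{kl}a^{lj}$ is symmetric (exchange $k\leftrightarrow i$ and $j\leftrightarrow l$). Hence $q(\widetilde\Pi,\widetilde\Pi)-q(\Pi,\Pi)=2q(L,P)$, and
\begin{equation}
(n-1)\,\cT(a)=(n+1)\,L^k_{ij}\bigl(\partial_ka^{ij}+2P^i_{kl}a^{lj}\bigr)-2\,\partial_kv^k.
\label{diff}
\end{equation}
Write the Christoffel symbols of $\nabla$ as $P^i_{kl}+\delta^i_k\theta_l+\delta^i_l\theta_k$, following (\ref{split}). Since $L$ and $P$ are symmetric and trace-free,
\begin{align}
L^k_{ij}\nabla_ka^{ij}&=L^k_{ij}\bigl(\partial_ka^{ij}+2P^i_{kl}a^{lj}\bigr)+2\,\theta_kv^k,
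\label{one}\\
\nabla_kv^k&=\partial_kv^k+(n+1)\,\theta_kv^k.
\label{two}
\end{align}
Multiply (\ref{one}) by $n+1$ and subtract twice (\ref{two}). The terms in $\theta$ cancel, and what remains is (\ref{diff}).
\cqfd

\medskip
\noindent{\bf Remarks.}

(a) The proof accounts for the constants in (\ref{T}). The numbers $2$ and $n+1$ are the coefficients of $\theta_kv^k$ in (\ref{one}) and (\ref{two}), and $n-1$ is their difference.

(b) The two contractions are standard in projective geometry; compare \cite{b1}. The first involves only the trace-free part of $\nabla a$, which is the metrizability operator of \cite{em}. Combining two first-order terms so that their variations cancel is also how invariant bilinear pairings are constructed in \cite{kr}.

\subsection{The Schwarzian cocycle}\label{cocycle}

From now on $M$ is smooth. Write $\cT(\widetilde\Pi,\Pi)$ for the operator of Theorem \ref{thm}. A diffeomorphism $f$ acts on linear maps $A:\cS^2\to C^\infty(M)$ by $(f^*A)(a)=A(f_*a)\circ f$. The definition of $\cT$ and formula (\ref{formula}) give, respectively,
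\begin{equation}
\begin{split}
\cT(\Pi_3,\Pi_1)&=\cT(\Pi_3,\Pi_2)+\cT(\Pi_2,\Pi_1),\\
f^*\cT(\widetilde\Pi,\Pi)&=\cT(f^*\widetilde\Pi,f^*\Pi).
\end{split}
\label{rules}
\end{equation}
The \textit{Schwarzian derivative} of \cite{bo} is $S(f)=\cT(f^*\Pi,\Pi)$.

The next statement is also from \cite{bo}, where nontriviality is argued by comparing orders of jets. The proof below makes no locality or continuity assumption on a possible primitive.

\begin{pro}
The map $S$ is a nontrivial 1-cocycle on $\Diff(M)$ with values in $\Hom(\cS^2,C^\infty(M))$.
\end{pro}

\noindent\textit{Proof.}
The identity $S(f\circ g)=g^*S(f)+S(g)$ follows from (\ref{rules}). Suppose that $S(f)=f^*B-B$ for all $f$, where $B$ is a linear map.

Let $a$ vanish on an open coordinate ball $U$, and let $f$ have compact support in $U$. Then $f_*a=a$, and $S(f)(a)=0$ on $U$, so $B(a)\circ f=B(a)$ on $U$. Such diffeomorphisms act transitively on $U$, hence $B(a)$ is constant there. Thus, for any $a$, the differential of $B(a)$ at a point depends only on the germ of $a$ at that point.

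Fix a chart centred at a point $p$, and let $\Pi_0$ be the local projective connection whose symbols vanish in it. Near $p$, put $C=B-\cT(\Pi,\Pi_0)$. By the above, $\beta(a)=\partial_1\bigl(C(a)\bigr)(p)$ is a linear form on germs at $p$. If $f(p)=p$, then (\ref{rules}) gives $f^*C-C=\cT(f^*\Pi_0,\Pi_0)$ near $p$.

Write $t=x^1$ and $e=\partial_1\otimes\partial_1$. Let $f$ be given near $p$ by $(h(t),x^2,\dots,x^n)$, with $h(0)=0$ and $h'(0)>0$. Any such germ extends to a diffeomorphism of $M$, by cutting off the linear isotopy to the identity. Differentiating at $p$, we get
\begin{equation}
h'(0)\,\beta(f_*a)-\beta(a)=\partial_1\bigl(\cT(f^*\Pi_0,\Pi_0)(a)\bigr)(p).
\label{test}
\end{equation}

First take $h=2t$ and $a=te$. Then $f^*\Pi_0=\Pi_0$ and $f_*a=2a$, so $\beta(te)=0$.

Next take $h=t+t^2$ and $a=e$. Since $(h')^2=1+4h$, we have $f_*e=e+4te$, and the left-hand side of (\ref{test}) is $4\beta(te)=0$. On the other hand, $f^*\Pi_0$ has a representative whose only nonzero Christoffel symbol is $\Gamma^1_{11}=u$, where $u=h''/h'=2/(1+2t)$. Therefore
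\[
\bigl((f^*\Pi_0)^k_{1l}\bigr)_{k,l}=\frac{u}{n+1}\,\mathrm{diag}(n-1,-1,\dots,-1).
\]
As $u'=-u^2$, formula (\ref{T}) yields
\[
\cT(f^*\Pi_0,\Pi_0)(e)=\frac{nu^2-2u'}{n+1}=\frac{n+2}{n+1}\,u^2.
\]
The right-hand side of (\ref{test}) is thus $-16(n+2)/(n+1)\neq0$, a contradiction.
\cqfd

\section{Relation to Bouarroudj's covariant formula}

\subsection{Tensors with values in densities}

In \cite{b2} the tensor $a$ takes values in densities of an arbitrary degree $\delta$. The same proof covers this case. Put $c_1=(n+1)(1-\delta)$ and $c_2=2-(n+1)\delta$, so that $c_1-c_2=n-1$. In each chart, define $T_\delta$ by
\[
(n-1)\,T_\delta(a)=c_1\,\Pi^k_{ij}\bigl(\partial_ka^{ij}+\Pi^i_{kl}a^{lj}\bigr)
-c_2\,\partial_k\bigl(\Pi^k_{ij}a^{ij}\bigr).
\]

\begin{pro}
The difference $\cT_\delta=\widetilde T_\delta-T_\delta$ is a globally defined operator with values in $\delta$-densities, and
\begin{equation}
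(n-1)\,\cT_\delta(a)=c_1\,L^k_{ij}\nabla_ka^{ij}-c_2\,\nabla_k\bigl(L^k_{ij}a^{ij}\bigr).
\label{weighted}
\end{equation}
\end{pro}

\noindent\textit{Proof.}
Equation (\ref{diff}) holds for $\cT_\delta$ with the factors $c_1,c_2$ in front of its two terms. The density factor adds $-(n+1)\delta\,\theta_kv^k$ to the right-hand sides of (\ref{one}) and (\ref{two}). Their terms in $\theta$ become $c_2\theta_kv^k$ and $c_1\theta_kv^k$, and these cancel in (\ref{weighted}).
\cqfd

\subsection{From the midpoint to an endpoint}

Let $\Gamma$ be any representative of $\Pi$, with covariant derivative $D$. Since $L$ is trace-free, $\Gamma+L$ represents $\widetilde\Pi$. For this choice the midpoint is $\Gamma+\frac12L$, so
\[
L^k_{ij}\nabla_ka^{ij}=L^k_{ij}D_ka^{ij}+q(L,L),
\qquad
\nabla_kv^k=D_kv^k.
\]
Substitution in (\ref{weighted}) gives
\[
\cT_\delta(a)=L^k_{ij}D_ka^{ij}
-\frac{c_2}{n-1}\,\bigl(D_kL^k_{ij}\bigr)a^{ij}
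+\frac{c_1}{n-1}\,L^k_{il}L^l_{kj}\,a^{ij}.
\]
For $\widetilde\Pi=f^*\Pi$ this is the expression in \cite[Remark 4.6]{b2}, up to the convention $f\leftrightarrow f^{-1}$. The two properties checked separately there now need no computation. The left-hand side is defined by the projective symbols alone, so it is independent of $\Gamma$. It also obeys (\ref{rules}), so it gives a cocycle.

\begin{thebibliography}{9}

\bibitem{b1}
S. Bouarroudj, \textit{Projectively equivariant quantization map}, Lett. Math. Phys. {\bf 51} (2000); arXiv:math/0003054.

\bibitem{b2}
S. Bouarroudj, \textit{Projective and conformal Schwarzian derivatives and cohomology of Lie algebras vector fields related to differential operators}, Int. J. Geom. Methods Mod. Phys. {\bf 3} (2006); arXiv:math/0101056. Numbering refers to the arXiv version.

\bibitem{bo}
S. Bouarroudj and V. Yu. Ovsienko, \textit{Schwarzian derivative related to modules of differential operators on a locally projective manifold}, in: Poisson Geometry, Banach Center Publ. {\bf 51} (2000); arXiv:math/9808006. Numbering refers to the arXiv version.

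\bibitem{em}
M. Eastwood and V. S. Matveev, \textit{Metric connections in projective differential geometry}, arXiv:0806.3998.

\bibitem{kr}
J. Kroeske, \textit{Invariant differential pairings}, arXiv:math/0703866.

\bibitem{ot}
V. Ovsienko and S. Tabachnikov, \textit{Projective Differential Geometry Old and New}, Cambridge Tracts in Mathematics {\bf 165}, Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
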